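\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\ddeg{\operatorname{ddeg}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}

\title[The CDE property of shifted trapezoids]{A short proof of the CDE property of shifted trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kim, Schlosser and Yoo proved the conjecture of Reiner, Tenner and Yong that
  the interval below a trapezoidal shape in the shifted Young's lattice has
  coincidental down-degree expectations (CDE). Their proof uses $q$-integrals
  and basic hypergeometric series. We give a short elementary proof. An
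  identity on the corners of a shifted Young diagram reduces both expectations
  to the probability of a single event, which is a telescoping product in one
  case and a ballot number divided by a binomial coefficient in the other. The
  same identity gives their formula for the number of standard barely
  set-valued tableaux of an arbitrary shifted shape.
\end{abstract}

\maketitle

\section{Introduction}

The coincidental down-degree expectations (CDE) property of a poset was defined
by Reiner, Tenner and Yong \cite{RTY}, after Chan, L\'opez Mart\'in, Pflueger
and Teixidor i Bigas \cite{CLPT} had found it for rectangles in Young's lattice.
Two of the conjectures in \cite{RTY} concern the shifted Young's lattice.
Hopkins \cite{Hopkins2017} settled the one on balanced shapes, and Kim,
Schlosser and Yoo \cite{KSY} settled the one on trapezoidal shapes. The purpose
of this paper is to give a much simpler proof of the latter.

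We begin with the definitions. For an element $x$ of a finite poset, the
\emph{down-degree} $\ddeg(x)$ counts the elements that $x$ covers. The
\emph{maximal chain distribution} gives $x$ a probability proportional to the
number of maximal chains through $x$. Write $X$ for the down-degree of a
uniformly random element, and $Y$ for that of an element drawn from the maximal
chain distribution. The poset has the \emph{CDE property} if $\EE(X)=\EE(Y)$.

A \emph{cell} is a pair of integers $(i,j)$ with $1\le i\le j$, drawn in row $i$
and column $j$. A strict partition $\lambda=(\lambda_1>\dots>\lambda_n>0)$ is
identified with its \emph{shifted Young diagram}
\[
  \{(i,j): 1\le i\le n,\ i\le j\le \lambda_i+i-1\},
\]
which has $|\lambda|=\lambda_1+\dots+\lambda_n$ cells. We put $\lambda_0=\infty$
and $\lambda_i=0$ for $i>n$. These diagrams, ordered by inclusion, form the
\emph{shifted Young's lattice}. The \emph{trapezoidal} diagrams are
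\[
  \tau_{a,b}=(a+b-1,\,a+b-3,\,\dots,\,b-a+1),\qquad 1\le a\le b.
\]
The diagram $\tau_{a,b}$ has $a$ rows and $ab$ cells. The following theorem is
\cite[Conjecture~2.24]{RTY}.

\begin{thm}[Kim, Schlosser and Yoo \cite{KSY}]\label{thm:trap}
  For $\lambda=\tau_{a,b}$, the interval $[\emptyset,\lambda]$ of the shifted
  Young's lattice has the CDE property, with
  \[
    \EE(X)=\EE(Y)=\frac{ab}{a+b}=\frac{|\lambda|}{\lambda_1+1}.
  \]
\end{thm}

The expectation $\EE(Y)$ is tied to the enumeration of tableaux. Order the cells
componentwise, and call a filling of a diagram \emph{increasing} if, whenever
$c<c'$, every entry of $c$ is less than every entry of $c'$. A \emph{standard
Young tableau} of shape $\lambda$ is an increasing filling that uses each of
$1,\dots,|\lambda|$ once, one to a cell. A \emph{standard barely set-valued
tableau} is an increasing filling that uses each of $1,\dots,|\lambda|+1$ once,
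with two entries in one cell (the \emph{double cell}) and one in each of the
others. Their numbers are denoted by $g^\lambda$ and $g^\lambda(+1)$,
respectively. For $\lambda$ with $n$ rows, the classical formula of Thrall
\cite{Thrall} states that
\begin{equation}\label{eq:thrall}
  g^\lambda=\frac{|\lambda|!}{\lambda_1!\cdots\lambda_n!}
  \prod_{1\le i<j\le n}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}
The other main result of \cite{KSY} is a counterpart for $g^\lambda(+1)$.

\begin{thm}[Kim, Schlosser and Yoo \cite{KSY}]\label{thm:general}
  For any shifted Young diagram $\lambda$ with $n\ge1$ rows, the interval
  $[\emptyset,\lambda]$ satisfies
  \[
    \EE(Y)=\frac{g^\lambda(+1)}{(|\lambda|+1)g^\lambda}
    =\frac n2+\frac12\sum_{\substack{1\le k\le n\\ \lambda_k\le\lambda_{k-1}-2}}
    \frac{\lambda_k-2n+2k-1}{\lambda_k+1}
    \prod_{\substack{1\le i\le n\\ i\ne k}}
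    \frac{(\lambda_k+\lambda_i)(\lambda_k-\lambda_i+1)}
         {(\lambda_k-\lambda_i)(\lambda_k+\lambda_i+1)}.
  \]
\end{thm}

In \cite{KSY}, Theorem~\ref{thm:general} is derived from three bijections on
tableaux, $q$-integral formulas and the Pieri rule. For a trapezoid, the sum is
then evaluated by Watson's ${}_8\phi_7$ transformation and a ${}_4\phi_3$
summation. The value of $\EE(X)$ is found separately, by a decomposition along
the border of $\lambda$ and a ${}_4F_3$ summation of Bailey. A second derivation
of $\EE(X)$, due to Hopkins and also recorded in \cite{KSY}, combines
Stembridge's enumeration of antichains \cite{Stembridge} with the known result
for rectangles.

We obtain both theorems from one identity, Lemma~\ref{lem:corner}, which writes
the down-degree as a weighted sum over the cells that can be added to or removed
from a diagram. On taking expectations, all cells of $\lambda$ cancel and only
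the cells that can be added to $\lambda$ remain. The weights contain a free
parameter. One value of the parameter kills the remaining cell on the main
diagonal and gives Theorem~\ref{thm:general}. For a trapezoid, another value
kills all the remaining cells \emph{off} the main diagonal, so that no sum is
left to evaluate. The only outside result that these proofs use is
\eqref{eq:thrall}.

The cancellation is the toggle-symmetry method of Chan, Haddadan, Hopkins and
Moci \cite{CHHM}, which Hopkins \cite{Hopkins2017} adapted to shifted shapes; see
also \cite{DHPP}. Lemma~\ref{lem:corner} is of the same kind as their ``rook''
identities. Hopkins \cite[Section~4.2]{Hopkins2017} observed that
toggle-symmetry alone does not determine the expected down-degree for a
trapezoid. The work closest to ours is that of Dao, Wellman, Yost-Wolff and Zhang
\cite[Section~6]{DWYZ}, who used rooks to express this expectation as $ab/(a+b)$
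plus an error term formed from the diagonal cells $(i,i)$ of the trapezoid. Our
contribution is to concentrate the undetermined part in one cell outside the
trapezoid, where it can be computed directly.

Section~\ref{sec:prelim} recalls toggle-symmetry. In Section~\ref{sec:formula}
we establish the corner identity and deduce Theorem~\ref{thm:general}. In
Section~\ref{sec:special} we prove Theorem~\ref{thm:trap}, and we note that
Hopkins's theorem on balanced shapes follows as well.

\section{Preliminaries}\label{sec:prelim}

This section contains known facts about our two distributions, with proofs.

The shifted Young diagrams are exactly the finite order ideals of the poset of
cells. For a diagram $\mu$, let $A(\mu)$ be the set of \emph{addable} cells,
those $c\notin\mu$ for which $\mu\cup\{c\}$ is a diagram. Let $R(\mu)$ be the set
of \emph{removable} cells, those $c\in\mu$ for which $\mu\setminus\{c\}$ is a
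diagram. In any lower interval containing $\mu$ we have $\ddeg(\mu)=|R(\mu)|$.

From now on $\lambda$ is a diagram with $n\ge1$ rows. The set $A(\lambda)$
consists of the \emph{northeast corners} $(k,k+\lambda_k)$, where $1\le k\le n$
and $\lambda_k\le\lambda_{k-1}-2$, together with the cell
\[
  d=(n+1,n+1)
\]
in case $\lambda_n\ge2$. For $\mu\subseteq\lambda$, we stress that an addable
cell of $\mu$ is allowed to lie outside $\lambda$. Since a union of order ideals
is an order ideal, such a cell is addable to $\lambda$ too. Thus
\begin{equation}\label{eq:outside}
  A(\mu)\subseteq\lambda\cup A(\lambda).
\end{equation}

Given a probability distribution on the diagrams $\mu\subseteq\lambda$, set
\[
  p^+(c)=\PP\bigl(c\in A(\mu)\bigr),\qquad p^-(c)=\PP\bigl(c\in R(\mu)\bigr).
\]
Following \cite{CHHM}, we call the distribution \emph{toggle-symmetric} if
$p^+(c)=p^-(c)$ for every $c\in\lambda$. The uniform distribution is
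toggle-symmetric, because for $c\in\lambda$ the map $\mu\mapsto\mu\cup\{c\}$
matches the diagrams in $[\emptyset,\lambda]$ having $c$ addable with those
having $c$ removable. The next lemma treats the other distribution by a standard
insertion argument; compare \cite{CHHM}, \cite[Corollary~3.7]{RTY} and
\cite[Section~6]{Hopkins2017}.

\begin{lem}\label{lem:chain}
  The maximal chain distribution on $[\emptyset,\lambda]$ is toggle-symmetric,
  and it satisfies
  \[
    \EE(Y)=\frac{g^\lambda(+1)}{(|\lambda|+1)g^\lambda},\qquad
    p^+(c)=\frac{g^{\lambda\cup\{c\}}}{(|\lambda|+1)g^\lambda}
    \quad\text{for } c\in A(\lambda).
  \]
\end{lem}
\begin{proof}
  Maximal chains of $[\emptyset,\lambda]$ correspond to standard Young tableaux
  $T$ of shape $\lambda$. Hence we may sample $\mu$ by choosing uniformly one of
  the $(|\lambda|+1)g^\lambda$ pairs $(T,k)$ with $0\le k\le|\lambda|$, and
  taking the cells of $T$ with entries at most $k$.

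  Fix $c\in\lambda\cup A(\lambda)$. Given $(T,k)$, write the extra entry
  $k+\frac12$ in the cell $c$, and relabel the entries by $1,\dots,|\lambda|+1$
  in order. The result is increasing exactly when $\mu$ contains all cells less
  than $c$ and none greater than $c$, that is, when $c\in A(\mu)\cup R(\mu)$.
  If we know which entry $e$ is the new one, we recover $k=e-1$, and we recover
  $T$ by erasing $e$ and relabeling.

  If $c\in\lambda$, the new entry is the smaller one in $c$ when $c\in A(\mu)$,
  and the larger one when $c\in R(\mu)$. So the pairs with $c\in A(\mu)$ and the
  pairs with $c\in R(\mu)$ are each in bijection with the standard barely
  set-valued tableaux with double cell $c$. This proves toggle-symmetry, and
  also the first formula because $\EE(Y)=\sum_{c\in\lambda}p^-(c)$. If
  $c\in A(\lambda)$, the pairs with $c\in A(\mu)$ are in bijection with the
  standard Young tableaux of shape $\lambda\cup\{c\}$. This is the second
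  formula.
\end{proof}

\section{A formula for the expected down-degree}\label{sec:formula}

In this section we prove the corner identity and Theorem~\ref{thm:general}. For
a real number $t$, give the cells the weights
\[
  w_t(i,j)=
  \begin{cases}
    i+j-1-2t, & \text{if } i<j,\\
    i-1-t, & \text{if } i=j.
  \end{cases}
\]

\begin{lem}\label{lem:corner}
  For every shifted Young diagram $\mu$ and every $t$,
  \[
    2\ddeg(\mu)=t+\sum_{c\in A(\mu)}w_t(c)-\sum_{c\in R(\mu)}w_t(c).
  \]
\end{lem}
\begin{proof}
  Let $\mu$ have $\ell$ rows. Split them into \emph{blocks}, the maximal sets of
  consecutive rows that end in the same column. If a block consists of rows
  $r,\dots,s$ and ends in column $j$, then these rows contain exactly one
  addable cell, $(r,j+1)$, and exactly one removable cell, $(s,j)$; see
  Figure~\ref{fig:blocks}. In particular, there are $\ddeg(\mu)$ blocks. The
  cell $(r,j+1)$ is never on the main diagonal. If $(s,j)$ is not on it either,
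  the block contributes
  \begin{equation}\label{eq:block}
    w_t(r,j+1)-w_t(s,j)=2-(s-r+1)
  \end{equation}
  to the signed sum. The right-hand sides of \eqref{eq:block}, over all blocks,
  add up to $2\ddeg(\mu)-\ell$.

  It remains to account for the main diagonal. If $\mu$ has no part equal to
  $1$, then \eqref{eq:block} holds for every block, and there is one further
  addable cell $(\ell+1,\ell+1)$, of weight $\ell-t$. If $\mu_\ell=1$, there is
  no further addable cell, but the removable cell of the last block is
  $(\ell,\ell)$. Its weight is $\ell-1-t$ in place of $2\ell-1-2t$, which raises
  the contribution of that block by $\ell-t$. In both cases the signed sum is
  $2\ddeg(\mu)-\ell+(\ell-t)=2\ddeg(\mu)-t$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
  \fill[gray!40] (5,-2) rectangle (6,-1);
  \fill[gray!40] (3,-3) rectangle (4,-2);
  \foreach \j in {1,...,6} \draw (\j-1,-1) rectangle (\j,0);
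  \foreach \j in {2,...,6} \draw (\j-1,-2) rectangle (\j,-1);
  \foreach \j in {3,4} \draw (\j-1,-3) rectangle (\j,-2);
  \draw[dashed] (6,-1) rectangle (7,0);
  \draw[dashed] (4,-3) rectangle (5,-2);
  \draw[dashed] (3,-4) rectangle (4,-3);
  \node at (6.5,-.5) {$7$};
  \node at (4.5,-2.5) {$7$};
  \node at (3.5,-3.5) {$3$};
  \node at (5.5,-1.5) {$7$};
  \node at (3.5,-2.5) {$6$};
\end{tikzpicture}
\caption{The weights $w_0$ of the addable (dashed) and removable (shaded) cells
  of $\mu=(6,5,2)$. There are two blocks, and $(7+7+3)-(7+6)=2\cdot2$.}
\label{fig:blocks}
\end{figure}

\begin{prop}\label{prop:expect}
  For every toggle-symmetric distribution on $[\emptyset,\lambda]$ and every $t$,
  \[
    2\,\EE(\ddeg)=t+\sum_{c\in A(\lambda)}w_t(c)\,p^+(c).
  \]
\end{prop}
\begin{proof}
  Take expectations in Lemma~\ref{lem:corner}. A cell $c\in\lambda$ contributes
  $w_t(c)(p^+(c)-p^-(c))=0$. A cell outside $\lambda$ is never removable, and by
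  \eqref{eq:outside} it can be addable only if it belongs to $A(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  The first equality is in Lemma~\ref{lem:chain}. For the second, apply
  Proposition~\ref{prop:expect} to the maximal chain distribution with $t=n$.
  Then $w_n(d)=0$, so only the northeast corners $c=(k,k+\lambda_k)$ contribute.
  Such a corner has weight $w_n(c)=\lambda_k-2n+2k-1$, and Lemma~\ref{lem:chain}
  and \eqref{eq:thrall} give
  \[
    p^+(c)=\frac1{\lambda_k+1}\prod_{i\ne k}
    \frac{(\lambda_k+\lambda_i)(\lambda_k-\lambda_i+1)}
         {(\lambda_k-\lambda_i)(\lambda_k+\lambda_i+1)}.\qedhere
  \]
\end{proof}

\section{Special classes of shifted shapes}\label{sec:special}

In this section we choose $t$ differently and prove Theorem~\ref{thm:trap}. Call
$\lambda$ \emph{aligned} if its northeast corners lie on one antidiagonal, that
is, if $\lambda_k+2k=\lambda_1+2$ for every northeast corner $(k,k+\lambda_k)$.
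Trapezoidal diagrams are aligned, since they satisfy this equation in every row.

\begin{prop}\label{prop:aligned}
  If $\lambda$ is aligned, then every toggle-symmetric distribution on
  $[\emptyset,\lambda]$ satisfies
  \[
    \EE(\ddeg)=\frac{\lambda_1+1}{4}-\frac{\lambda_1+1-2n}{4}\,\PP(\mu_n\ge2).
  \]
\end{prop}
\begin{proof}
  Take $t=(\lambda_1+1)/2$ in Proposition~\ref{prop:expect}. All northeast
  corners now have weight zero, so $2\,\EE(\ddeg)=t+(n-t)\,p^+(d)$. (If
  $\lambda_n=1$, then $d\notin A(\lambda)$ and $p^+(d)=0$.) Finally, $d$ is
  addable to $\mu\subseteq\lambda$ if and only if $\mu_n\ge2$.
\end{proof}

For a trapezoid, it therefore suffices to compute one probability under each of
the two distributions. We do so in the next two lemmas.

\begin{lem}\label{lem:probY}
  Under the maximal chain distribution on $[\emptyset,\tau_{a,b}]$, we have
  $\PP(\mu_a\ge2)=\dfrac{b-a}{a+b}$.
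\end{lem}
\begin{proof}
  Let $\lambda=\tau_{a,b}$. If $a=b$, then $\lambda_a=1$ and both sides vanish.
  Otherwise $\lambda\cup\{d\}$ is the strict partition
  $(\lambda_1,\dots,\lambda_a,1)$, and by Lemma~\ref{lem:chain} and
  \eqref{eq:thrall},
  \[
    \PP(\mu_a\ge2)=p^+(d)=\frac{g^{\lambda\cup\{d\}}}{(|\lambda|+1)g^\lambda}
    =\prod_{i=1}^a\frac{\lambda_i-1}{\lambda_i+1}.
  \]
  Since $\lambda_i-1=\lambda_{i+1}+1$ for $i<a$, the product telescopes to
  $(\lambda_a-1)/(\lambda_1+1)=(b-a)/(a+b)$.
\end{proof}

The number of diagrams contained in $\tau_{a,b}$ is well known to be
$\binom{a+b}{a}$ \cite{Proctor,Stembridge}. We reprove this along the way.

\begin{lem}\label{lem:probX}
  Under the uniform distribution on $[\emptyset,\tau_{a,b}]$, we have
  $\PP(\mu_a\ge2)=\dfrac{b-a}{a+b}$.
\end{lem}
\begin{proof}
  Let $r(a,b)$ count the diagrams contained in $\tau_{a,b}$, where
  $\tau_{0,b}=\emptyset$ and $r(0,b)=1$. For $1\le a\le b$ and
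  $\mu\subseteq\tau_{a,b}$, subtract $1$ from every part of $\mu$, discarding a
  zero if one appears. This maps the diagrams having a part $1$ bijectively onto
  the diagrams in $\tau_{a-1,b}$. It maps those having no part $1$ bijectively
  onto the diagrams in $\tau_{a,b-1}$ if $a<b$, and onto those in $\tau_{a-1,a}$
  if $a=b$. Hence
  \[
    r(a,b)=r(a-1,b)+r(a,b-1)\quad(a<b),\qquad r(a,a)=2\,r(a-1,a),
  \]
  and $r(a,b)=\binom{a+b}{a}$ by induction on $a+b$.

  The lemma is again trivial for $a=b$, so let $a<b$. The same map matches the
  diagrams having $\mu_a\ge2$ with the diagrams in $\tau_{a,b-1}$ that have
  exactly $a$ rows. As the first $a-1$ rows of $\tau_{a,b-1}$ form
  $\tau_{a-1,b}$, their number is
  \[
    r(a,b-1)-r(a-1,b)=\binom{a+b-1}{a}-\binom{a+b-1}{a-1}
    =\frac{b-a}{a+b}\binom{a+b}{a}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
  Both distributions are toggle-symmetric, and $\lambda=\tau_{a,b}$ is aligned
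  with $n=a$ and $\lambda_1+1=a+b$. By Proposition~\ref{prop:aligned} and
  Lemmas~\ref{lem:probY} and~\ref{lem:probX}, each of $\EE(X)$ and $\EE(Y)$
  equals
  \[
    \frac{a+b}{4}-\frac{b-a}{4}\cdot\frac{b-a}{a+b}=\frac{ab}{a+b}.\qedhere
  \]
\end{proof}

\begin{exam}
  Let $\lambda=\tau_{2,3}=(4,2)$. Of the ten diagrams contained in $\lambda$,
  only $(3,2)$ and $(4,2)$ have $\mu_2\ge2$, so this event has uniform
  probability $1/5$. Its probability under the maximal chain distribution is
  $g^{(4,2,1)}/(7g^{(4,2)})=7/35=1/5$ as well. Hence
  $\EE(X)=\EE(Y)=\frac54-\frac14\cdot\frac15=\frac65$, and $g^{(4,2)}(+1)=42$.
\end{exam}

\begin{remark}
  Proposition~\ref{prop:aligned} also contains Hopkins's theorem on balanced
  shifted shapes \cite[Theorem~4.2]{Hopkins2017}. Let $\nu$ be a partition with
  $\nu_1$ parts such that $\nu_k+k=\nu_1+1$ whenever $k\ge2$ and
  $\nu_k<\nu_{k-1}$. The balanced shapes are $\lambda=(n,n-1,\dots,1)+\nu$ with
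  $\nu_1<n$, and $\lambda=(n-1,n-2,\dots,0)+\nu$ with $\nu_1=n$. The northeast
  corners of $\lambda$ lie in row $1$ and in the rows $k$ with
  $\nu_k<\nu_{k-1}$, and $(\lambda_k+2k)-(\nu_k+k)$ is independent of $k$. So
  $\lambda$ is aligned. In the first case $\lambda_n=1$, and in the second
  $\lambda_1+1=2n$. Either way the last term in Proposition~\ref{prop:aligned}
  vanishes, and $\EE(\ddeg)=(\lambda_1+1)/4$ for every toggle-symmetric
  distribution.
\end{remark}

\begin{remark}
  For $a<b$, Proposition~\ref{prop:aligned} shows that a toggle-symmetric
  distribution on $[\emptyset,\tau_{a,b}]$ has expected down-degree $ab/(a+b)$
  if and only if $\mu$ contains the cell $(a,a+1)$ with probability
  $(b-a)/(a+b)$. The uniform distribution on a rowmotion orbit is
  toggle-symmetric \cite[Lemma~6.2]{Striker}. Thus Hopkins's conjecture
  \cite{Hopkins2022} that the down-degree has average $ab/(a+b)$ on every
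  rowmotion orbit of the trapezoid is equivalent to a statement about this one
  cell. We do not prove that conjecture here.
\end{remark}

\end{document}
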